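\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iC}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\w}{\wedge}
\newcommand{\pbar}{\bar\partial}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bk}{{\bar k}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Critical almost complex 6-manifolds]
{On the Euler-Lagrange equations\\ of almost complex 6-manifolds}
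\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short derivation is given of the Euler-Lagrange equations of Bryant's
functionals on almost complex $6$-manifolds. The Nijenhuis tensor is
read off from the exterior derivative of a local $(3,0)$-form. The first
variation then follows from the product rule and Stokes' theorem, for
every functional in the family and at every almost complex structure.
A sign in the index form of the equations is corrected.

The same formula for the Nijenhuis tensor also gives a short proof of
Bryant's result that quasi-integrability is not an involutive condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

In dimension~$6$, the Nijenhuis tensor of an almost complex structure is
a square matrix. Bryant~\cite{Bryant} used the determinant and its
polarization to build from this matrix a $2$-parameter family of
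functionals~$F_c$ that require no metric. The main theorem of his
article~\cite[Theorem~2 and Corollary~1]{Bryant} characterizes their
critical points.

His proof takes place on a prolongation of the coframe bundle, an affine
bundle of rank~$144$ over it. He identifies the contact system there,
finds the second structure equations with Cartan's Lemma, and extracts the
Euler-Lagrange ideal by the method of Poincar\'e-Cartan forms.

The proof given in~\S\ref{sec: EL} stays on the manifold. It rests on the
fact that, if $\Upsilon$ is a nonvanishing local $(3,0)$-form, then the
$(2,2)$-part of~$\d\Upsilon$ is the whole Nijenhuis tensor. The
derivative of the Lagrangian with respect to that tensor is therefore a
$(1,1)$-form~$\sigma$. Varying the two products $\sigma\w\Upsilon$ and
$\sigma\w\d\Upsilon$ gives the first variation of~$F_c$ in the two
lines~\eqref{eq: step1} and~\eqref{eq: step2}, and the Euler-Lagrange
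equation is $\pbar(\sigma\otimes\Upsilon)=0$. No jet bundle, metric, or
second structure equation is used, and the Nijenhuis tensor may have any
rank. One more application of the product rule gives the equations in
Bryant's index notation. The tensorial form agrees with his exactly. In
the index form, the connection terms are printed in~\cite{Bryant} with
the wrong sign, as Remark~\ref{rem: sign} shows.

A second result of~\cite{Bryant}, its Proposition~10, says that the
equations for quasi-integrable unitary structures are not formally
integrable. There it is reached by solving the full first Bianchi
identity. In~\S\ref{sec: examples}, which is not needed for the main
theorem, I obtain it by differentiating the formula for~$\d\Upsilon$
twice and exhibiting a $2$-jet that does not extend.

\begin{remark}[Sources]
The results, most of the notation, and the flag manifold example are taken
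from~\cite{Bryant}, where the formula for the $(2,2)$-part
of~$\d\Upsilon$ also appears, though not in the variational argument.
None of the results of~\cite{Bryant} is assumed here. Describing a
deformation by $(0,1)$-forms goes back to Kodaira and Spencer. Converting
these into the variation of a complex volume form is familiar from the
work of Tian~\cite{Tian} and Todorov~\cite{Todorov} and, in a variational
setting, of Hitchin~\cite{Hitchin}. The calculation
in~\S\ref{ssec: qi} is akin to one that Cleyton and
Ivanov~\cite{CleytonIvanov} made for a smaller class of unitary
structures. General formulae for the derivative of the Lee form are given
by Mart\'\i n Cabrera~\cite{Cabrera}.
\end{remark}

\begin{remark}[Earlier direct calculations]
The closest precedent is the work of Verbitsky~\cite[\S5]{Verbitsky}. His
theorem concerns the functional with $c_2=0$, at structures whose
Nijenhuis tensor is nondegenerate and totally skew for some Hermitian
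metric. As I recall his argument, he linearizes the Nijenhuis tensor,
regards the deformation as a $(2,1)$-form, and integrates by parts against
the Hermitian form. Here, $\sigma$ takes the place of that form, which
removes all of these hypotheses, and no separate linearization is needed.
A linearization by way of a varying Hermitian connection, made for a
different functional, can be found in Matsumoto~\cite[\S2]{Matsumoto}.
I know of no earlier proof of the full theorem other than Bryant's.
\end{remark}

\section{Critical almost complex structures}\label{sec: EL}

Let $J$ be an almost complex structure on a $6$-manifold~$M$, which is
given the orientation induced by~$J$. In this section, $M$ is compact and
without boundary.\footnote{For noncompact~$M$, the same proofs apply to
compactly supported variations.} Repeated indices are summed from $1$
to~$3$, and $\varepsilon_{ijk}$ is the alternating symbol. A form is said
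to vanish \emph{by type} if it has type $(r,s)$ with $r>3$ or $s>3$.

\subsection{The Nijenhuis tensor as a $(2,2)$-form}

A \emph{coframing} will mean a column $\alpha=(\alpha^i)$ of three
pointwise independent $(1,0)$-forms on an open subset of~$M$. Set
\[
\Upsilon=\alpha^1\w\alpha^2\w\alpha^3,\qquad
\ha_i=\tfrac12\varepsilon_{ijk}\,\alpha^j\w\alpha^k,\qquad
\Omega=\tfrac{\iC}{8}\,\Upsilon\w\ov\Upsilon .
\]
Then $\alpha^j\w\ha_i=\delta^j_i\,\Upsilon$, and $\Omega$ is a positive
volume form. Modulo the~$\alpha^i$, any $2$-form is a unique combination
of the~$\ov{\ha_j}$, so one can write
\begin{equation}\label{eq: dalpha}
\d\alpha^i=-\kappa^i_j\w\alpha^j+N^{ij}\,\ov{\ha_j}\,.
\end{equation}
The matrix $N=N(\alpha)$ is unique and represents the Nijenhuis tensor.
Any matrix~$\kappa$ of $1$-forms that satisfies~\eqref{eq: dalpha} is
called a \emph{$(0,2)$-connection}. Since
$\d\Upsilon=\d\alpha^i\w\ha_i$,
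\begin{equation}\label{eq: dUpsilon}
\d\Upsilon=\beta\w\Upsilon+N^{ij}\,\ha_i\w\ov{\ha_j}\,,
\end{equation}
where $\beta=-(\tr\kappa)^{0,1}$ is the unique $(0,1)$-form with
$\pbar\Upsilon=\beta\w\Upsilon$. In particular,
\begin{equation}\label{eq: pairing}
\tfrac{\iC}{2}\,\alpha^i\w\ov{\alpha^j}\w\d\Upsilon=4\,N^{ij}\,\Omega .
\end{equation}

\subsection{The functionals}

Replacing $\alpha$ by $g\alpha$, where $g$ takes values in $\GL(3,\bbC)$,
multiplies $\Upsilon$ by $\det g$ and $\Omega$ by $|\det g|^2$. The
derivative of $\det g$ drops out of~\eqref{eq: pairing} because
$\alpha^i\w\Upsilon=0$. Hence
\[
N(g\alpha)=\rho(g)N(\alpha),\qquad\text{where}\qquad
\rho(g)a=(\det\bar g)^{-1}\,g\,a\,{}^t\bar g .
\]
Let $P$ be the symmetric trilinear form on complex $3$-by-$3$ matrices
with $P(a,a,a)=\det a$. Fix real constants $c_1$ and $c_2$, and put
\[
p(a)=P(\bar a,\bar a,{}^ta),\qquad
L(a)=c_1\,|\det a|^2+c_2\,|p(a)|^2 .
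\]
Polarization gives $P(gah,gbh,gch)=\det g\,\det h\,P(a,b,c)$. It follows
that $\rho(g)$ multiplies $\det a$ by $\det g\,(\det\bar g)^{-2}$ and
$p(a)$ by $(\det g)^{-1}$, so that
\begin{equation}\label{eq: Lequiv}
L\bigl(\rho(g)a\bigr)=|\det g|^{-2}L(a).
\end{equation}
Thus, $L(N)\,\Omega$ does not depend on the coframing. Bryant's
functional is
\[
F_c(J)=\int_M L(N)\,\Omega .
\]

\subsubsection{The form $\sigma$}
Let $L_{ij}=\partial L/\partial a^{ij}$ be the complex partial
derivatives of~$L$, so that $\d L=2\Re(L_{ij}\,\d a^{ij})$, and define
\[
\sigma=\tfrac{\iC}{2}\,L_{ij}(N)\,\alpha^i\w\ov{\alpha^j}.
\]
Applying $\partial/\partial a^{ij}$ to~\eqref{eq: Lequiv} gives
$L_{k\ell}(\rho(g)a)\,g^k_i\,\ov{g^\ell_j}=(\det g)^{-1}L_{ij}(a)$.
A change of coframing therefore divides $\sigma$ by $\det g$, and
$\sigma\otimes\Upsilon$ is defined on all of~$M$.

\subsection{The first variation}\label{ssec: variation}

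Let $J_t$ be a smooth family of almost complex structures with $J_0=J$.
A dot will denote $\partial/\partial t$ at $t=0$, and types will refer
to~$J$. For small~$t$, taking the $(1,0)$-part maps the $J_t$-linear
covectors isomorphically onto the $J$-linear ones. So there is a unique
coframing~$\alpha_t$ for~$J_t$ whose $(1,0)$-part is~$\alpha$. Let
$\Upsilon_t$, $\Omega_t$, and~$N_t$ be formed from~$\alpha_t$.

By construction, $\dot\alpha$ has type $(0,1)$. Hence
$\dot\Upsilon=\dot\alpha^i\w\ha_i$ has type $(2,1)$, and $\dot\Omega=0$
by type. Moreover, $(g\alpha)_t=g\alpha_t$, so the $5$-form
$\sigma\w\dot\Upsilon$ is defined on all of~$M$.

\begin{proposition}[First variation]\label{prop: variation}
For every such family,
\begin{equation}\label{eq: variation}
\frac{\d}{\d t}\Big|_{t=0}F_c(J_t)
=-\tfrac12\Re\int_M\bigl(\pbar\sigma+\beta\w\sigma\bigr)\w\dot\Upsilon .
\end{equation}
\end{proposition}

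\begin{proof}
Put $\sigma_t=\frac{\iC}{2}L_{ij}(N)\,\alpha_t^i\w\ov{\alpha_t^j}$, with
the coefficients held at their values for $t=0$. Since
$\alpha^i_t\w\Upsilon_t=0$ and since \eqref{eq: pairing} holds for
each~$J_t$,
\[
\sigma_t\w\Upsilon_t=0
\qquad\text{and}\qquad
\sigma_t\w\d\Upsilon_t=4\,L_{ij}(N)\,N_t^{ij}\,\Omega_t\,.
\]
The form $\dot\sigma$ has only $(2,0)$- and $(0,2)$-parts, so its product
with a $(2,2)$-form vanishes by type. By~\eqref{eq: dUpsilon} and the
derivative of the first identity,
\begin{equation}\label{eq: step1}
\dot\sigma\w\d\Upsilon=\beta\w\dot\sigma\w\Upsilon
=-\beta\w\sigma\w\dot\Upsilon .
\end{equation}
The derivative of the second identity is therefore
\begin{equation}\label{eq: step2}
4\,L_{ij}(N)\,\dot N^{ij}\,\Omega
=\sigma\w\d\dot\Upsilon-\beta\w\sigma\w\dot\Upsilon
=\d(\sigma\w\dot\Upsilon)-(\d\sigma+\beta\w\sigma)\w\dot\Upsilon .
\end{equation}
The real part of the left side is twice the derivative of
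$L(N_t)\,\Omega_t$ at $t=0$. On the right, only the $(1,2)$-part
$\pbar\sigma$ of~$\d\sigma$ survives multiplication by~$\dot\Upsilon$.
Stokes' theorem now gives~\eqref{eq: variation}.
\end{proof}

\subsection{The Euler-Lagrange equations}

Bryant states his equations in the following notation. Put
$N^i_{\bj\bk}=\varepsilon_{jk\ell}N^{i\ell}$ and
$L_i^{\bj\bk}=\varepsilon_{jk\ell}L_{i\ell}$, so that $L_i^{\bj\bk}$ is
skew in its upper indices and
$\d L=\Re\bigl(L_i^{\bj\bk}\,\d N^i_{\bj\bk}\bigr)$. Define
$(3,2)$-forms $\alpha_{[\bk]}$ by
$\ov{\alpha^j}\w\alpha_{[\bk]}=\delta^j_k\,\Omega$, and abbreviate
\[
X^j_i=L_i^{\bj\bk}(N)\,\alpha_{[\bk]}\,.
\]

\begin{theorem}[Bryant's Euler-Lagrange equations]\label{thm: EL}
For any real $c_1$, $c_2$ and any almost complex structure $J$ on~$M$,
the following are equivalent.
\begin{enumerate}
\item $J$ is a critical point of $F_c$.
\item $\pbar\sigma+\beta\w\sigma=0$ for every coframing~$\alpha$.
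\item For every coframing~$\alpha$, every $(0,2)$-connection~$\kappa$,
and all $i$ and~$j$,
\begin{equation}\label{eq: EL}
\d X^j_i-\kappa^\ell_i\w X^j_\ell+\ov{\kappa^j_\ell}\w X^\ell_i=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: variation}, (2) implies (1). Conversely, any
$(2,1)$-form with compact support in the domain of~$\alpha$ can be written
as $\mu^i\w\ha_i$ for compactly supported $(0,1)$-forms~$\mu^i$. It is
then the~$\dot\Upsilon$ of the family defined by $\alpha_t=\alpha+t\mu$.
The wedge product pairs $(1,2)$-forms and $(2,1)$-forms nondegenerately,
so (1) and~\eqref{eq: variation} imply~(2).

It remains to see that (3) is (2) written in components. One has
\begin{equation}\label{eq: X}
X^j_i=-\tfrac14\,\sigma\w\ov{\alpha^j}\w\ha_i\,,
\end{equation}
since both sides have type $(3,2)$ and both give
$\varepsilon_{jk\ell}L_{i\ell}(N)\,\Omega$ when multiplied on the left
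by~$\ov{\alpha^k}$. By~\eqref{eq: dalpha},
\begin{align*}
\d\ov{\alpha^j}&=-\ov{\kappa^j_\ell}\w\ov{\alpha^\ell}
   +\text{(a $(2,0)$-form)},\\
\d\ha_i&=\kappa^\ell_i\w\ha_\ell-(\tr\kappa)\w\ha_i
   +\text{(a $(1,2)$-form)}.
\end{align*}
In the exterior derivative of~\eqref{eq: X}, the contributions of the two
unnamed forms vanish by type, as does that of $(\tr\kappa)^{1,0}$. What
is left is
\[
\d X^j_i-\kappa^\ell_i\w X^j_\ell+\ov{\kappa^j_\ell}\w X^\ell_i
=-\tfrac14\bigl(\pbar\sigma+\beta\w\sigma\bigr)\w\ov{\alpha^j}\w\ha_i\,.
\]
The nine forms $\ov{\alpha^j}\w\ha_i$ are a basis of the $(2,1)$-forms,
so (2) and (3) are equivalent.
\end{proof}

\subsubsection{The equations in terms of bi-forms}
Let $Q$ be the symmetric bilinear map for which $Q(a,a)$ is the adjugate
of~$a$. For a matrix~$u$, write
$[u]=\frac{\iC}{2}u_{ij}\,\alpha^i\w\ov{\alpha^j}\otimes\Upsilon$.
Bryant's three bi-forms are
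\[
E_0=p(N)\bigl[Q({}^t\!N,\ov N)\bigr],\quad
E_1=\det(\ov N)\bigl[Q({}^t\!N,{}^t\!N)\bigr],\quad
E_2=\ov{p(N)}\bigl[Q(\ov N,\ov N)\bigr].
\]
The operator $\pbar$ acts on such tensors by the product rule. That is,
$\pbar(\tau\otimes\Upsilon)=(\pbar\tau+\beta\w\tau)\otimes\Upsilon$ for
any $(1,1)$-form~$\tau$.

\begin{corollary}[Tensorial form]\label{cor: EL}
The critical points of $F_c$ are exactly the solutions of
\[
\pbar\Bigl(c_1E_1+c_2\bigl(\tfrac13E_2+\tfrac23E_0\bigr)\Bigr)=0 .
\]
\end{corollary}

\begin{proof}
Transposing all three arguments does not change~$P$, so
\[
L(a)=c_1\det(\bar a)\,P({}^ta,{}^ta,{}^ta)
+c_2\,P(\bar a,\bar a,{}^ta)\,P(\bar a,{}^ta,{}^ta).
\]
Polarizing the formula for the derivative of a determinant gives
$P(u,v,{}^tb)=\frac13Q(u,v)_{ij}\,b^{ij}$. Therefore
\begin{equation}\label{eq: Lij}
(L_{ij})=c_1\det(\bar a)\,Q({}^ta,{}^ta)
+c_2\bigl(\tfrac13\,\ov{p(a)}\,Q(\bar a,\bar a)
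+\tfrac23\,p(a)\,Q({}^ta,\bar a)\bigr).
\end{equation}
The equation in the statement is thus $\pbar(\sigma\otimes\Upsilon)=0$,
which is condition~(2) of Theorem~\ref{thm: EL}.
\end{proof}

\section{An example and noninvolutivity}\label{sec: examples}

\subsection{The flag manifold}\label{ssec: flag}

Let $h$ be a local section of $\SU(3)\to\SU(3)/\bbT^2$, where $\bbT^2$ is
the diagonal torus. Put $\gamma=h^{-1}\d h$ and
$(\alpha^1,\alpha^2,\alpha^3)=(\gamma_{23},\gamma_{31},\gamma_{12})$.
Changing~$h$ only multiplies each~$\alpha^i$ by a function of
modulus~$1$, so these coframings define an almost complex structure~$J$
on $\SU(3)/\bbT^2$. Since $\gamma$ is skew-Hermitian and
$\d\gamma=-\gamma\w\gamma$,
\[
\d\alpha^1=-(\gamma_{22}-\gamma_{33})\w\alpha^1+\ov{\ha_1}\,,
\]
and likewise after cyclic permutation of the indices. Hence
\begin{equation}\label{eq: flag}
N=I_3,\qquad\beta=0,\qquad
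\d\bigl(\alpha^i\w\ov{\alpha^i}\bigr)=\ov\Upsilon-\Upsilon
\quad\text{(no sum).}
\end{equation}
By~\eqref{eq: Lij}, $L_{ij}(I_3)=(c_1+c_2)\,\delta_{ij}$. It follows that
$\pbar\sigma=0$, so $J$ is critical for every~$F_c$.

\begin{remark}[The sign of the connection terms]\label{rem: sign}
With the same convention~\eqref{eq: dalpha} for~$\kappa$, Theorem~2 in the
arXiv text of~\cite{Bryant} has
$\d X^j_i+\kappa^\ell_i\w X^j_\ell-\ov{\kappa^j_\ell}\w X^\ell_i=0$ in
place of~\eqref{eq: EL}. This must be a misprint. Take $c_1+c_2\ne0$. If
the critical structure above satisfied both equations, then
$\kappa^\ell_i\w X^j_\ell=\ov{\kappa^j_\ell}\w X^\ell_i$ would hold in
every coframing. Replace $\alpha$ by $\E^{\iC f}\alpha$, where $f$ is real
and vanishes at a point~$x$. This leaves $X^j_i$ unchanged at~$x$ and
turns $\kappa$ into $\kappa-\iC\,\d f\,I_3$. So $\d f\w X^j_i=0$ at~$x$
for all such~$f$, which forces $X^j_i=0$ and contradicts
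$L_{ij}(I_3)=(c_1+c_2)\,\delta_{ij}$. The printed equation becomes correct
if the connection forms are moved to the right of the $5$-forms.
\end{remark}

\subsection{Quasi-integrable unitary structures}\label{ssec: qi}

A $\Un(3)$-structure is a pair $(J,\eta)$ in which $\eta$ is a positive
$(1,1)$-form. In a \emph{unitary} coframing, one has
$\eta=\frac{\iC}{2}\alpha^i\w\ov{\alpha^i}$ and hence
$2\eta^2=\ha_i\w\ov{\ha_i}$. In such a coframing, write
$N=\lambda I_3+N^\circ$ with $\tr N^\circ=0$. The structure is
\emph{quasi-integrable} if $N^\circ=0$.

Multiplication by~$\eta^2$ is an isomorphism from $1$-forms to $5$-forms,
so there is a unique real $1$-form~$\theta$, the \emph{Lee form}, with
$\d(\eta^2)=\theta\w\eta^2$. Fix a point~$x$, and let $O_k$ stand for any
quantity whose derivatives of order less than~$k$ vanish at~$x$.

\begin{proposition}[The obstruction]\label{prop: obstruction}
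If $N^\circ=O_3$, then $\lambda\,(\d\theta)^{0,2}=0$ at~$x$. In
particular, this identity holds everywhere for a quasi-integrable
structure.
\end{proposition}

\begin{proof}
Equation~\eqref{eq: dUpsilon} reads
$\d\Upsilon=\beta\w\Upsilon+2\lambda\,\eta^2+O_3$. With
$\xi=\d\lambda+\lambda(\theta-\beta)$, its exterior derivative is
\begin{equation}\label{eq: ddUpsilon}
\d\beta\w\Upsilon+2\,\xi\w\eta^2=O_2\,.
\end{equation}
The $(2,3)$-part of this gives $\xi^{0,1}=O_2$, so that
$\xi\w\Upsilon=O_2$. Now
$\d\xi=\xi\w(\theta-\beta)+\lambda(\d\theta-\d\beta)$. Thus, at~$x$,
\[
0=\d(\xi\w\Upsilon)
=\lambda(\d\theta-\d\beta)\w\Upsilon-2\lambda\,\xi\w\eta^2
=\lambda\,\d\theta\w\Upsilon,
\]
where the last step uses~\eqref{eq: ddUpsilon}. This says that
$\lambda\,(\d\theta)^{0,2}=0$.
\end{proof}

\begin{remark}[Comparison]
The real connection form of~\cite[\S4.5]{Bryant} is $-\frac14\theta$ in a
unitary coframing. By the formulae given there, the $(0,2)$-part of its
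derivative has coefficients proportional to
$8a_{\bar\imath}+3\lambda_{\bar\imath}$. So
Proposition~\ref{prop: obstruction} is Bryant's identity
$\lambda(8a_{\bar\imath}+3\lambda_{\bar\imath})=0$.
\end{remark}

The $k$-th prolongation $\cQ^{(k)}$ of the first-order system $N^\circ=0$
consists of the $(k{+}1)$-jets of structures for which $N^\circ=O_{k+1}$
at the base point. Formal integrability requires every projection
$\cQ^{(k+1)}\to\cQ^{(k)}$ to be onto, and an involutive system is formally
integrable~\cite[Ch.~IX]{BCGGG}.

\begin{proposition}[Noninvolutivity]
The projection $\cQ^{(2)}\to\cQ^{(1)}$ is not onto, whether one works with
$\Un(3)$-structures or with their conformal classes. Hence
quasi-integrability is neither formally integrable nor involutive.
\end{proposition}

\begin{proof}
The statement is local and invariant under diffeomorphisms, so one may
work near a point~$x$ of the flag manifold, with the~$J$ and~$\alpha$
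of~\S\ref{ssec: flag}. Choose complex functions $z^1$ and~$z^2$ with
$z^i=0$ and $\d z^i=\alpha^i$ at~$x$, and put $u=2\Re(z^1z^2)$. Let
$\eta'$ be the form for which
\[
\alpha'={}^t\bigl(\E^{-u}\alpha^1,\ \E^{u}\alpha^2,\ \E^{u}\alpha^3\bigr)
\]
is unitary. Since $\alpha'=g\alpha$ with $g=I_3+O_2$, one has
$N(\alpha')=\rho(g)I_3=I_3+O_2$. So the $2$-jet of $(J,\eta')$ at~$x$ lies
in~$\cQ^{(1)}$ and has $\lambda=1$.

By~\eqref{eq: flag}, each $\nu_i=\ha_i\w\ov{\ha_i}$ (no sum) is closed.
Also, $2\eta'^2=\E^{4u}\nu_1+\nu_2+\nu_3$, and $\alpha^j\w\nu_i=0$ for
$j\ne i$. The Lee form of~$\eta'$ is therefore
$\theta'=8\Re(u_1\alpha^1)$, where $u_1=z^2+O_2$ is the coefficient
of~$\alpha^1$ in~$\d u$. At~$x$, this gives
$\d\theta'=8\Re(\alpha^2\w\alpha^1)$, whose $(0,2)$-part is not zero.

Whether $\lambda\,(\d\theta)^{0,2}$ vanishes at~$x$ depends only on the
$2$-jet of the structure. By Proposition~\ref{prop: obstruction}, the
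$2$-jet of $(J,\eta')$ has no lift to~$\cQ^{(2)}$. Finally, replacing
$\eta$ by $\E^f\eta$ multiplies $N$ by a positive function and adds
$2\,\d f$ to~$\theta$. This affects neither the hypothesis nor the
conclusion of Proposition~\ref{prop: obstruction}, so the conformal class
of this $2$-jet has no lift either.
\end{proof}

\end{document}
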